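\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Th}{Th}

\title[Semifree actions and Mahowald invariants]{Semifree actions on homotopy spheres via complex and quaternionic Mahowald invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

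\begin{document}

\begin{abstract}
The main theorem of a paper of Botvinnik and Quigley turns complex and quaternionic Mahowald invariants into smooth $U(1)$- and $Sp(1)$-actions on homotopy spheres with prescribed fixed sets. We show that this theorem is false as stated, and we give a short proof of a corrected version. The correction adds conditions on dimension and parity, like those in Stolz's theorem on involutions. The proof uses transversality, elementary obstruction theory and simply connected surgery.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The round sphere gets its symmetries from linear algebra. Every orthogonal representation of a compact Lie group gives an action on a sphere, and the fixed set is again a round sphere. Exotic spheres are plentiful \cite{KM63}, but they have no comparable source of actions, and the following question is open.

\begin{question*}[Hsiang--Hsiang, \cite{HH68}]
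Can $U(1)$ act smoothly and effectively on every exotic sphere?
\end{question*}

A framed homotopy $k$-sphere defines an element of the stable stem $\pi_k^s$. For $k\geq5$ this element determines the sphere up to the group $bP_{k+1}$ of homotopy spheres bounding parallelizable manifolds. Stolz \cite{Sto88} used the Mahowald invariant, an operation on the stable stems, to construct involutions on homotopy spheres with prescribed fixed sets. Botvinnik and Quigley \cite{BQ23} stated analogues for $U(1)$ and $Sp(1)$, without Stolz's numerical hypotheses.

Our aim is a simple proof of their theorem. It cannot be proved at full strength, because it has counterexamples. We give these, and then prove the theorem under additional hypotheses. Section~\ref{SS:Homotopy} describes the homotopical input and Section~\ref{SS:Geometry} states the results.

\subsection{Homotopy theory}\label{SS:Homotopy}

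Let $\K$ be $\C$ or $\HH$, let $d=\dim_\R\K$, and let $G$ be the group of unit vectors in $\K$. An element $\alpha\in\pi_k^s$ has a \emph{$\K$-Mahowald filtration} $m\in\{0,d,2d,\dots,\infty\}$. If $m$ is finite, it also has a \emph{$\K$-Mahowald invariant} $M_\K(\alpha)$, which is a coset in $\pi_{k+m}^s$. The complex invariant is due to Ravenel \cite{Rav84} and the quaternionic one to \cite{BQ23}. We recall both in Definition~\ref{Def:MI}.

Let $k,n\geq1$, and let $\Sigma^k$ and $\Sigma^{k+dn}$ be framed homotopy spheres representing $\alpha$ and $\beta$. We call $(\Sigma^k,\Sigma^{k+dn})$ a \emph{$\K$-Mahowald pair} if
\[
dn=m \text{ and } \beta\in M_\K(\alpha), \qquad\text{or}\qquad dn<m \text{ and } \beta=0.
\]
These are the hypotheses of the main theorem of \cite{BQ23}. Both alternatives imply the same equation in a bordism group of free $G$-manifolds, and that equation is all we use. In particular we need no form of Lin's theorem.

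\subsection{Geometry}\label{SS:Geometry}

The main theorem of Botvinnik and Quigley \cite[Sec.~1.2 and Thm.~4.1]{BQ23} asserts the following for every $\K$-Mahowald pair.
\begin{itemize}
\item[($*$)] For some $\Sigma'\in bP_{k+dn+1}$, the group $G$ acts smoothly on $\Sigma^{k+dn}\#\Sigma'$ with fixed set $\Sigma^k$.
\end{itemize}

\begin{thmx}\label{MT:False}
Assertion $(*)$ fails in the following cases.
\begin{enumerate}
\item For both $\K=\C$ and $\K=\HH$, it fails for a pair with $k=9$, $n=1$ and $\alpha=\nu^3$. It still fails if $\Sigma^9$ may be changed by an element of $bP_{10}$.
\item For $\K=\HH$, it fails for a pair with $k=7$, $n=1$ and $dn=m$.
\end{enumerate}
\end{thmx}

The argument in \cite[Sec.~4]{BQ23} has two gaps. It applies Kreck's modified surgery \cite{Kre99} to an orbit space, which requires $\K P^{n-1}\to\K P^\infty$ to be connected up to about half the dimension of that space. This bounds $k$ in terms of $n$. It also takes the surgery obstruction to be zero because $\K P^\infty$ is simply connected, but in even dimensions a signature or Arf invariant remains.

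Here is the corrected statement. An action is \emph{semifree} if it is free away from the fixed set.

\begin{thmx}[Theorem~\ref{Thm:Main}]\label{MT:Main}
Let $(\Sigma^k,\Sigma^{k+dn})$ be a $\K$-Mahowald pair with $k\leq dn+d-3$.
\begin{enumerate}
\item If $k$ is even, then $(*)$ holds.
\item If $k$ and $n$ are odd and $k\neq3$, then $(*)$ holds after $\Sigma^k$ is replaced by $\Sigma^k\#\Sigma''$ for a suitable $\Sigma''\in bP_{k+1}$.
\item If $\K=\HH$, then $(*)$ holds with $U(1)$ in place of $G$, whatever the parities of $k$ and $n$.
\end{enumerate}
All of these actions can be taken to be semifree.
\end{thmx}

Putting $d=1$ in the inequality gives Stolz's condition $n>k+1$. Every Mahowald invariant listed in \cite[Sec.~5]{BQ23} satisfies the inequality. By Theorem~\ref{MT:False}(1), some restriction on $(k,n)$ is needed, though we do not claim that ours is sharp. The summand $\Sigma''$ cannot be omitted for semifree actions (Remark~\ref{Rmk:Ochanine}).

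As an application we recover the actions on an exotic $21$-sphere in \cite[Cor.~5.3(2)]{BQ23}.

\begin{thmx}\label{MT:App}
Some homotopy $21$-sphere representing $\sigma^3$ has a smooth semifree $Sp(1)$-action whose fixed set is a homotopy $9$-sphere representing $\nu^3$. Every homotopy $9$-sphere representing $\nu^3$ is the fixed set of a smooth semifree $U(1)$-action on a homotopy $21$-sphere representing $\sigma^3$.
\end{thmx}

\subsubsection{The method and earlier work}

We first cut a free $G$-manifold $N$ with boundary $\Sigma^k\times S(\K^n)$ out of an equivariant bordism. This step is taken from \cite{BQ23}, where it is adapted from \cite{Sto88}. We then observe that, after surgery below the middle dimension, $N$ retracts equivariantly onto $S(\K^n)$. The retraction gives an ordinary degree one normal map $N/G\to D^{k+1}\times\K P^{n-1}$. This removes the need for modified surgery, and the product formula then gives control of the obstruction. The twisted framings and auxiliary $J$-homomorphisms of \cite[Sec.~3]{BQ23} are not needed either.

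Surgery over $D^{k+1}\times\K P^{n-1}$, including the use of products with plumbed manifolds, goes back to Browder \cite{Bro68}; see also \cite{BP71,Sch81}. The retraction step is in the spirit of the Straus--Browder theorem on isovariant maps under a gap hypothesis (see \cite{Sch06}). Theorem~\ref{MT:False} rests on an observation of W.-Y.~Hsiang \cite{Hsi64}. More recently, Kuhn, Quigley and Wang \cite{KQW26} constructed actions of cyclic groups of odd prime order under a similar gap hypothesis, using equivariant smoothing theory. Bauer and Quigley \cite{BaQ26} treat free actions of $U(1)$ and $Sp(1)$.

\subsubsection{The remaining cases}

Suppose that $k\leq dn+d-3$, and that either $k=3$, or $k$ is odd and $n$ is even. Our proof then reduces $(*)$ to the vanishing of one signature or Arf invariant (Lemmas~\ref{Lem:Retract} and~\ref{Lem:Sphere}). We do not settle these cases.

\begin{problem}
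Decide when this obstruction can be made to vanish.
\end{problem}

\subsection{Linear outline}

Section~\ref{Sec:Spectra} describes the relevant Thom spectra in terms of free $G$-manifolds. Section~\ref{Sec:MI} recalls the Mahowald invariants and constructs $N$. Section~\ref{Sec:MT} proves Theorem~\ref{MT:Main}. Section~\ref{Sec:App} makes three computations and deduces Theorems~\ref{MT:False} and~\ref{MT:App}.

\subsection{Conventions}
\begin{enumerate}
\item Manifolds are smooth and compact, corners are rounded, and framings are stable.
\item We write $V=\K^n$, with $G$ acting by scalars, and $P=S(V)/G=\K P^{n-1}$. The adjoint representation is $\g$. A representation also denotes the associated vector bundle over $BG$ or over the orbit space of a free action.
\item We work integrally, whereas \cite{BQ23} completes at a prime $p$. For $p$-primary $\alpha$ and $\beta$ this makes no difference to equation \eqref{Eqn:Rel} below, which lives in a finitely generated abelian group. Our counterexamples are $2$-primary.
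\item We suppress signs that depend on orientation conventions. Reversing the orientation of either sphere does not affect $(*)$.
\end{enumerate}

\section{Stunted complex and quaternionic projective spectra}\label{Sec:Spectra}

In this section we set up the spectra in which Mahowald invariants are defined.

\begin{definition}
For $n\geq0$, let $X_n=\Th(BG;\,\g-\K^n)$.
\end{definition}

The spectrum $X_n$ has one cell in each dimension $di-1$ with $i\geq1-n$. For $\K=\C$ it is the suspension of $\C P^\infty_{-n}$. Collapsing the bottom cell gives a cofiber sequence
\begin{equation}\label{Eqn:Cofiber}
S^{-dn-1}\xrightarrow{\ j\ }X_{n+1}\longrightarrow X_n .
\end{equation}

A \emph{$V$-framing} of a $G$-manifold $Y$ is an equivariant isomorphism
\[
TY\oplus U\oplus\R^s\cong Y\times(V\oplus U\oplus\R^t)
\]
for some representation $U$, taken up to stabilization and homotopy. Forgetting the action gives an \emph{underlying framing} of $Y$.

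If the action is free, then $TY/G\cong T(Y/G)\oplus\g$. A $V$-framing is then the same as an identification of the stable normal bundle of $Y/G$ with the pullback of $\g-V$ from $BG$. By the Pontryagin--Thom theorem, $\pi_i(X_n)$ is therefore the bordism group of closed, free, $V$-framed $G$-manifolds of dimension $dn+i$. In these terms $j[B]=[G\times B]$, and the second map in \eqref{Eqn:Cofiber} takes the zero set of a generic equivariant map to $\K$.

The sphere $S(V)$, framed as the boundary of $D(V)$, defines a map $S^{-1}\to X_n$. It induces homomorphisms
\[
\pr_n\colon\pi_k^s\to\pi_{k-1}(X_n),\qquad [F]\mapsto[F\times S(V)],
\]
which are compatible with the maps $X_{n+1}\to X_n$. Note that $\pr_0=0$.

\begin{remark}
These bordism groups and classes are the ones that enter the proof in \cite[Secs.~3.2 and~4]{BQ23}. For $\K=\HH$, that paper identifies the groups with the homotopy groups of $\HH P^\infty_{-n}=\Th(BG;-\HH^n)$, omitting $\g$. The twist is necessary: the $(-4)$-cell of $\HH P^\infty_{-2}$ is attached by $\pm2\nu$, so no map from $S^{-4}$ has odd degree on it. Theorem~\ref{MT:False}(1) does not depend on this point (Remark~\ref{Rmk:Robust}).
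\end{remark}

\section{Mahowald invariants and free equivariant bordism}\label{Sec:MI}

In this section we turn a Mahowald pair into a semifree $G$-manifold with the desired fixed set and framed bordism class.

\subsection{The definition}

\begin{definition}\label{Def:MI}
The \emph{$\K$-Mahowald filtration} of $\alpha\in\pi_k^s$ is $m=\sup\{dn:\pr_n(\alpha)=0\}$. If $m=dn$ is finite, the \emph{$\K$-Mahowald invariant} of $\alpha$ is
\[
M_\K(\alpha)=j^{-1}(\pr_{n+1}(\alpha))\subseteq\pi^s_{k+dn}.
\]
It is nonempty by \eqref{Eqn:Cofiber}.
\end{definition}

The classes of a $\K$-Mahowald pair thus satisfy
\begin{equation}\label{Eqn:Rel}
\pr_{n+1}(\alpha)=j(\beta)\in\pi_{k-1}(X_{n+1}).
\end{equation}
If $dn=m$ this is the definition, and if $dn<m$ both sides are zero.

\subsection{Fillings}

Let $F$ be a closed $k$-manifold, and let $N$ be a free $G$-manifold with $\partial N=F\times S(V)$. Then
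\[
M(N)=(F\times D(V))\cup_{F\times S(V)}N
\]
is a closed semifree $G$-manifold with fixed set $F$.

\begin{definition}
We call $N$ a \emph{$\beta$-filling} of $F$ if it is equipped with a $V$-framing whose underlying framing extends to a framing of $M(N)$ representing $\beta\in\pi^s_{k+dn}$.
\end{definition}

Suppose that $N$ is a $\beta$-filling, and that $T$ is a free $V$-framed bordism from $N$ to $N'$ relative to the boundary. Then $N'$ is also a $\beta$-filling, since $(F\times D(V)\times I)\cup T$ is a framed bordism from $M(N)$ to $M(N')$. So we may do surgery on the interior of $N/G$, as long as it respects the normal structure over $BG$.

\begin{lemma}\label{Lem:Filling}
If $\alpha=[F]$ and $\beta$ satisfy \eqref{Eqn:Rel}, then $F$ has a $\beta$-filling.
\end{lemma}

\begin{proof}
Write $\beta=[B]$. By \eqref{Eqn:Rel} there is a free $(V\oplus\K)$-framed bordism $W$ from $F\times S(V\oplus\K)$ to $G\times B$. Equivariant maps $W\to\K$ are sections of a vector bundle over $W/G$. We can therefore choose one, $s$, which is transverse to $0$, equals the $\K$-coordinate on $F\times S(V\oplus\K)$, and equals the projection to $G\subset\K$ on $G\times B$. Put $N=s^{-1}(0)$. This is a free $G$-manifold with boundary $F\times S(V)$. It is $V$-framed, because $ds$ identifies its normal bundle with $\K$.

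Now put $Z=s^{-1}([0,\infty))$. Along $N$ the map $s$ is a submersion. Away from $N$ the map $s/|s|$ to $G$ is equivariant, and hence also a submersion. Both statements hold on $\partial W$ as well. So $Z$ is a manifold with corners, and $ds$ identifies its normal bundle with $\K/\R$. Thus $Z$ inherits a framing from $W$, which extends the underlying framing of $N$. The boundary of $Z$ consists of $\{1\}\times B$, of $N$, and of
\[
F\times\{(v,t)\in S(V\oplus\R):t\geq0\}\cong F\times D(V).
\]
Hence $Z$ is a framed bordism from $M(N)$ to $B$.
\end{proof}

\section{The main theorem}\label{Sec:MT}

We now prove Theorem~\ref{MT:Main}. We restate it with \eqref{Eqn:Rel} as the only homotopical hypothesis.

\begin{theorem}\label{Thm:Main}
Let $\Sigma^k$ and $\Sigma^{k+dn}$ be framed homotopy spheres whose classes satisfy \eqref{Eqn:Rel}, with $k,n\geq1$ and $k\leq dn+d-3$. In each case below there is a $\Sigma'\in bP_{k+dn+1}$ such that $\Sigma^{k+dn}\#\Sigma'$ has a smooth semifree action
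\begin{enumerate}
\item of $G$ with fixed set $\Sigma^k$, if $k$ is even;
\item of $G$ with fixed set $\Sigma^k\#\Sigma''$ for some $\Sigma''\in bP_{k+1}$, if $k$ and $n$ are odd and $k\neq3$;
\item of $U(1)$ with fixed set $\Sigma^k$, if $\K=\HH$.
\end{enumerate}
\end{theorem}

We use three classical facts from surgery theory. Let $L_\ell=\Z,0,\Z/2,0$ for $\ell\equiv0,1,2,3\pmod4$.
\begin{itemize}
\item[(S1)] A normal map from an $\ell$-manifold to a complex with finite skeleta can be made $\lfloor\ell/2\rfloor$-connected by surgeries in the interior \cite[Thm.~1.2]{Wal99}.
\item[(S2)] Let $f$ be a degree one normal map to a simply connected $\ell$-manifold which is a homotopy equivalence on the boundary. It has an obstruction $\theta(f)\in L_\ell$, which is additive under gluing and invariant under normal bordisms that are homotopy equivalences over the boundary. If $\ell\geq5$ and $\theta(f)=0$, then $f$ is normally bordant, relative to the boundary, to a homotopy equivalence \cite[Ch.~II]{Bro72}.
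\item[(S3)] Let $k\neq3$ be odd. Every element of $L_{k+1}$ is the obstruction of a normal map to $D^{k+1}$ from a parallelizable manifold bounded by a homotopy sphere. (Use plumbing, or a punctured torus if $k=1$.) Multiplying a normal map by $\C P^{2i}$ or $\HH P^{2i}$ does not change its obstruction, since these manifolds have signature $1$ and odd Euler characteristic \cite[Chs.~II, III and V]{Bro72}.
\end{itemize}

Let $N$ be a $\beta$-filling of a homotopy $k$-sphere $F$. Write $\bar N=N/G$ and
\[
\ell=\dim\bar N=k+1+d(n-1).
\]

\begin{definition}
A \emph{comparison map} for $N$ is an equivariant map $\phi\colon N\to D^{k+1}\times S(V)$ which on $\partial N=F\times S(V)$ has the form
\[
\phi(x,v)=(h(x),r_x(v)).
\]
Here $h\colon F\to S^k$ must be a homotopy equivalence, and each $r_x$ must be equivariantly homotopic to the identity.
\end{definition}

The induced map $\bar\phi\colon\bar N\to D^{k+1}\times P$ restricts on the boundary to a map of $P$-bundles which is a homotopy equivalence on bases and on fibers. So it is a homotopy equivalence on the boundary, and $\bar\phi$ has degree one. Since $\phi$ is equivariant, the $V$-framing identifies the stable normal bundle of $\bar N$ with $\bar\phi^*(\g-V)$. Thus $\bar\phi$ is a degree one normal map, with an obstruction $\theta(\bar\phi)\in L_\ell$.

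\begin{lemma}\label{Lem:Retract}
Suppose that $k\leq dn+d-3$. If $F$ has a $\beta$-filling, then it has one that admits a comparison map.
\end{lemma}

\begin{proof}
Put $q=\lfloor\ell/2\rfloor$. The hypothesis says that $\ell\leq2dn-2$, so
\[
q\leq\ell-q\leq dn-1.
\]
By (S1) we may assume that the classifying map $\bar N\to BG$ is $q$-connected. For $x\in F$, put $P_x=\{x\}\times P\subset\partial\bar N$. The composite $P_x\to\bar N\to BG$ is $(dn-1)$-connected, so $P_x\to\bar N$ is an isomorphism on $\pi_i$ for $i<q$. Hence $H_i(\bar N,P_x;A)=0$ for $i<q$ and every abelian group $A$.

Split $F$ into a disk containing a point $x$ and its contractible complement, containing a point $y$. This splits $\partial\bar N$ into two pieces, which deformation retract to $P_x$ and $P_y$. The manifold $\bar N$ is orientable because its normal bundle comes from $BG$. Poincar\'e--Lefschetz duality gives
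\[
H^i(\bar N,P_x;A)\cong H_{\ell-i}(\bar N,P_y;A)=0\qquad\text{for } i\geq dn,
\]
since then $\ell-i<q$.

Equivariant maps $N\to S(V)$ are sections of the oriented sphere bundle $N\times_GS(V)\to\bar N$. The identity of $\{x\}\times S(V)$ is a section over $P_x$. The obstructions to extending it lie in the groups $H^i(\bar N,P_x;\pi_{i-1}S^{dn-1})$. These vanish for $i<dn$ because the coefficients do, and for $i\geq dn$ by the previous paragraph. So there is an equivariant retraction $r\colon N\to S(V)$.

Finally, choose a homotopy equivalence $h\colon F\to S^k$, and extend $F\times P\to F\to S^k$ to a map $u\colon\bar N\to D^{k+1}$. Since $F$ is connected, $\phi=(u,r)$ is a comparison map.
\end{proof}

\begin{lemma}\label{Lem:Sphere}
Let $\beta=[\Sigma^{k+dn}]$ and $\ell\geq5$. Suppose that $F$ has a $\beta$-filling with a comparison map $\phi$ such that $\theta(\bar\phi)=0$. Then for some $\Sigma'\in bP_{k+dn+1}$ there is a smooth semifree $G$-action on $\Sigma^{k+dn}\#\Sigma'$ with fixed set $F$.
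\end{lemma}

\begin{proof}
By (S2), $\bar\phi$ is normally bordant, relative to the boundary, to a homotopy equivalence. Pulling back the principal bundle $S(V)\to P$ turns this bordism into a free $V$-framed bordism of fillings. So we may assume that $\bar\phi$, and hence $\phi$, is a homotopy equivalence. Extend $\phi$ over $F\times D(V)$ by $(x,tv)\mapsto(h(x),t\,r_x(v))$. The resulting map
\[
M(N)\longrightarrow(S^k\times D(V))\cup(D^{k+1}\times S(V))=S^{k+dn}
\]
is a homotopy equivalence on both pieces and on their intersection. Hence $M(N)$ is a homotopy sphere.

As $M(N)$ is framed bordant to $\Sigma^{k+dn}$, the sphere $\Sigma'=M(N)\#(-\Sigma^{k+dn})$ bounds a parallelizable manifold \cite{KM63}. By the $h$-cobordism theorem, $M(N)\cong\Sigma^{k+dn}\#\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $\ell\leq4$, then $k\leq3$ and $k+dn\in\{3,5,6,7\}$. In that case $\Sigma^k$ is standard and $\Sigma^{k+dn}$ bounds a parallelizable manifold, so the linear action on $S(\R^{k+1}\oplus V)$ will do.

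Assume that $\ell\geq5$. By Lemmas~\ref{Lem:Filling} and~\ref{Lem:Retract}, $\Sigma^k$ has a $\beta$-filling $N$ with a comparison map $\phi$. By Lemma~\ref{Lem:Sphere}, it remains to make the obstruction vanish.

(1) If $k$ is even, then $\ell$ is odd and $L_\ell=0$.

(2) Since $n$ is odd, $L_{k+1}=L_\ell$. Take the boundary connected sum of $\Sigma^k\times I$ with a manifold from (S3). This gives a normal map $f\colon Q\to\Sigma^k\times I$ with $\theta(f)=-\theta(\bar\phi)$. It is the identity at one end and a homotopy equivalence $\Sigma^k\#\Sigma''\to\Sigma^k$ at the other, with $\Sigma''\in bP_{k+1}$.

Put $N'=N\cup(Q\times S(V))$. Extend the $V$-framing and the comparison map to $N'$ by pulling them back from $\partial N$ along $f\times1$. Attaching $Q\times D(V)$ to $M(N)\times I$, with the framing pulled back in the same way, gives a framed bordism from $M(N)$ to $M(N')$. So $N'$ is a $\beta$-filling of $\Sigma^k\#\Sigma''$. By (S2) and (S3), its obstruction is
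\[
\theta(\bar\phi)+\theta(f\times1_P)=\theta(\bar\phi)+\theta(f)=0.
\]

(3) Restrict the action to $U(1)\subset Sp(1)=G$. Then $N$ is a $\beta$-filling for the representation $\C^{2n}$, and $\phi$ is still a comparison map. Since $Sp(1)/U(1)=S(\g)$, the new normal map $N/U(1)\to D^{k+1}\times\C P^{2n-1}$ is the map of sphere bundles bounding
\[
N\times_GD(\g)\longrightarrow(D^{k+1}\times S(V))\times_GD(\g).
\]
The stable tangent bundle of the source is $T\bar N\oplus\g=TN/G$, so the $V$-framing makes this a normal map extending the given one. It is a homotopy equivalence over $S^k$. The obstruction therefore vanishes by (S2).
\end{proof}

\section{Applications and counterexamples}\label{Sec:App}

In this section we make three computations and then draw their geometric consequences. We use the following facts about the stable stems \cite{Tod62,Ada66}.
\begin{itemize}
\item The class $\nu^3=\eta\bar\nu$ has order two. It is not in the image of $J$, which in degree $9$ is generated by $\eta^2\sigma=\nu^3+\eta\epsilon$.
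\item The group $\pi_7^s\cong\Z/240$ is the image of $J$, and the complex $e$-invariant is injective on it.
\end{itemize}

\subsection{Complex and quaternionic computations}

\begin{lemma}\label{Lem:nu3}
For $\K=\C$ and $\K=\HH$, the $\K$-Mahowald filtration of $\nu^3$ is at least $d$.
\end{lemma}

\begin{proof}
The bottom two cells of $X_1$ have dimensions $-1$ and $d-1$. They are connected by $Sq^d$, because $w_d(\g-\K)\neq0$. So the attaching map is $\eta$ if $d=2$, and an odd multiple of $\nu$ if $d=4$. In either case $\nu^3$ is a multiple of it. The map $S^{-1}\to X_1$ factors through the bottom cell, so $\pr_1(\nu^3)=0$.
\end{proof}

\begin{remark}\label{Rmk:Robust}
The same proof shows that every map $S^{-d}\to\K P^\infty_{-1}$ annihilates $\nu^3$. So the lemma also holds for the definition printed in \cite[Def.~3.1]{BQ23}. Indeed, \cite[Sec.~5]{BQ23} lists the filtration of $\nu^3$ as $12$ in both cases.
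\end{remark}

\begin{lemma}\label{Lem:8sigma}
The element of order two in $\pi_7^s$ has quaternionic Mahowald filtration exactly $4$.
\end{lemma}

\begin{proof}
Let $\pm x$ be the Chern roots of the tautological bundle $\gamma$ over $BSp(1)$. Then $z=x^2$ generates $H^4(BSp(1))$. Put $w=\operatorname{ch}(\gamma-2)=4\sinh^2(x/2)$.

The suspension $\Sigma X_n$ is the Thom spectrum of a spin bundle of rank $4-4n$. If $U$ is its Thom class, then $u_i=Uz^{n-1+i}$ generates $H^{4i}(\Sigma X_n)$. The map $S^0\to\Sigma X_n$ defined by $S(V)$ has degree $\pm1$ on $u_0$. The Thom class in $K$-theory has Chern character
\[
U\cdot\hat A(V-\g)=U\,(z/w)^n\,\frac{\sinh x}{x}.
\]
Multiplying it by $(\gamma-2)^{n-1}$ and, if $n\geq2$, by $(\gamma-2)^{n-2}$ gives classes with Chern characters
\[
u_0+\frac{u_1}{12}-\frac{u_2}{720}+\cdots
\qquad\text{and}\qquad
u_{-1}-\frac{u_1}{240}+\frac{u_2}{3024}+\cdots.
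\]

For $\alpha\in\pi_7^s$, we have $\pr_n(\alpha)=0$ exactly when $S^0\to\Sigma X_n$ extends over $S^0\cup_\alpha e^8$. Suppose that an extension has degree $y$ on $u_2$. Pulling back the first class gives $e(\alpha)=\pm y/720$ in $\mathbb Q/\Z$. If $n=2$, pulling back the second shows that $3024$ divides $y$. So $\pr_2(\alpha)=0$ forces $5e(\alpha)=0$.

On the other hand, $\Sigma X_1/S^0=S^4\cup e^8\cup\cdots$ and $\pi_3^s=\Z/24$, so there is a map $S^8\to\Sigma X_1/S^0$ of degree $y=360$. Its boundary is a class $\alpha\in\pi_7^s$ with $\pr_1(\alpha)=0$ and $e(\alpha)=1/2$. This is the element of order two, and $\pr_2(\alpha)\neq0$.
\end{proof}

\begin{lemma}\label{Lem:sigma3}
For $\K=\HH$ we have $\pr_4(\nu^3)=j(\sigma^3)$.
\end{lemma}

\begin{proof}
The group $Sp(1)$ acts on the octonions $\Oc=\HH\oplus\HH$ by the automorphisms $g(a,b)=(a,gb)$. Octonion multiplication gives an equivariant trivialization $TS^7\cong S^7\times(\R^3\oplus\HH)$. Its underlying framing represents $\sigma$, and the framing it induces on the fixed set $S^3$ represents $\nu$.

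Let $V=\HH^3$. Then $M=(S^7)^3$ is a semifree $V$-framed manifold representing $\sigma^3$. Its fixed set $F=(S^3)^3$ represents $\nu^3$, and the trivialization identifies the normal bundle of $F$ with $F\times V$. Remove an open tubular neighborhood of $F\times\{0\}$ from $M\times D(\HH)$. What remains is a free $(V\oplus\HH)$-framed bordism from $F\times S(V\oplus\HH)$ to $M\times S(\HH)\cong G\times M$.
\end{proof}

\subsection{Consequences for actions on homotopy spheres}

\begin{proof}[Proof of Theorem~\ref{MT:App}]
Every element of $\pi_i^s$ with $i\geq5$ odd is represented by a framed homotopy sphere \cite{KM63}. By Lemma~\ref{Lem:sigma3}, parts (2) and (3) of Theorem~\ref{Thm:Main} apply with $k=9$ and $n=3$. Adding a sphere that bounds a parallelizable manifold does not change which classes a homotopy sphere represents.
\end{proof}

The counterexamples use the next lemma. For $U(1)$ it goes back to Hsiang \cite{Hsi64}. The action is not assumed to be semifree.

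\begin{lemma}\label{Lem:Hsiang}
Let $G$ act smoothly on a homotopy $(k+d)$-sphere $M$, with fixed set a homotopy $k$-sphere $F$. If $k\geq5$, then $F$ is diffeomorphic to $S^k$.
\end{lemma}

\begin{proof}
The normal representation along $F$ has dimension $d$ and no nonzero fixed vector. For $Sp(1)$ it must be $\HH$. For $U(1)$ its kernel is finite and acts trivially on $M$, and after dividing by the kernel the representation is $\C$.

If $C\subset G$ has prime order $p$, then $M^C$ is a mod $p$ homology sphere by Smith theory. It has $F$ as a component, so $M^C=F$. Every nontrivial closed subgroup of $G$ contains such a $C$, so the action is semifree.

Let $N$ be the complement of an open invariant tubular neighborhood of $F$. Each normal sphere is a single orbit, so $N/G$ is a manifold with boundary $F$. By Alexander duality, the inclusion of such an orbit in $N$ is a homology isomorphism. The Leray--Hirsch theorem then shows that $N/G$ is acyclic. By van Kampen's theorem, $\pi_1(N)$ is normally generated by loops in that orbit, so $N/G$ is simply connected. Thus $F$ bounds a contractible manifold, and the $h$-cobordism theorem gives $F\cong S^k$.
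\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:False}]
(1) Let $\Sigma^9$ represent $\nu^3$. By Lemma~\ref{Lem:nu3}, $m\geq d$. If $m=d$, let $\Sigma^{9+d}$ represent an element of $M_\K(\nu^3)$. If $m>d$, let it be the standard sphere with its bounding framing. Either way we have a $\K$-Mahowald pair with $n=1$.

Since $\nu^3$ is not in the image of $J$, the sphere $\Sigma^9\#\Sigma''$ is exotic for every $\Sigma''\in bP_{10}$. By Lemma~\ref{Lem:Hsiang}, it is not the fixed set of a smooth $G$-action on any homotopy $(9+d)$-sphere.

(2) Let $\Sigma^7$ be exotic. As $J$ is onto in degree $7$, it has a framing representing the element $\alpha$ of order two. By Lemma~\ref{Lem:8sigma}, $m=4$. Let $\Sigma^{11}$ represent an element of $M_\HH(\alpha)$. This gives an $\HH$-Mahowald pair with $n=1$ and $dn=m$, and Lemma~\ref{Lem:Hsiang} again contradicts $(*)$.
\end{proof}

\begin{remark}\label{Rmk:Ochanine}
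The summand $\Sigma''$ in Theorem~\ref{Thm:Main}(2) is needed. The following argument is of the kind used by Masuda and Schultz \cite{MS94}. Let $Q$ be the $12$-dimensional $E_8$-plumbing, let $F=\partial Q$, and let $n\geq3$ be odd. With bounding framings, $(F,S^{11+4n})$ is an $\HH$-Mahowald pair in the range of the theorem.

Suppose that $F$ is the fixed set of a semifree $Sp(1)$-action on a homotopy $(11+4n)$-sphere. Its normal bundle is equivariantly trivial, since $\pi_{10}Sp(n)=0$. The complement $N$ of a tubular neighborhood is simply connected, so $S(V)\to N$ is a homotopy equivalence by Alexander duality. Hence $P\to N/G$ is a homotopy equivalence, and $N/G$ has signature zero. Then $(Q\times P)\cup N/G$ is a closed $2$-connected manifold of dimension $4n+8$ and signature $\pm8$. This contradicts Ochanine's theorem \cite{Och81} that a closed spin manifold of dimension $4$ modulo $8$ has signature divisible by $16$.
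\end{remark}

\end{document}
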